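\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\AB}{AB}

\title{On the equivariant cohomology of polar actions}
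\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every polar action on a compact homogeneous Riemannian manifold, and every hyperpolar action on an arbitrary closed manifold, has Cohen-Macaulay equivariant cohomology. This extends a theorem of Goertsches, Hagh Shenas Noshari, and Mare, and gives a classification-free proof of it. The main tools are an additive formula and a Cohen-Macaulay criterion which hold for all polar actions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let a compact connected Lie group $G$ act on a closed connected manifold $M$. Much of the orbit structure is recorded in the $H^*(BG)$-module $H^*_G(M)$. (Coefficients are real in this paper. For the properties studied here this is equivalent to using $\mathbb Q$, see \cite[Cor.~2.5]{GHM}.) The module can be free, in which case the action is called equivariantly formal, only if some isotropy group has the rank of $G$. Without this assumption on the ranks, the appropriate requirement is that its depth be equal to its Krull dimension, and one then calls the action {\it Cohen-Macaulay}. The condition goes back to M.~F.~Atiyah \cite{At} and G.~E.~Bredon \cite{Br}, and its theory was developed in \cite{GT}, \cite{GR}, and \cite{Fr1}. It holds for all actions of cohomogeneity at most one \cite{GM}.

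An isometric action is {\it polar} if it has a {\it section}, that is, a complete connected immersed submanifold which meets all orbits, and always orthogonally. It is {\it hyperpolar} if the section is flat. O.~Goertsches, S.~Hagh Shenas Noshari, and A.-L.~Mare proved in \cite{GHM} that hyperpolar actions on symmetric spaces of compact type are Cohen-Macaulay. Their argument goes through A.~Kollross' classification \cite{Ko}, and in \cite[Rem.~4.4]{GHM} they ask for one which does not. We know of no later extension of their theorem. Our main result weakens both of its hypotheses:

\begin{theorem}\label{main}
A polar action of a compact connected Lie group on a closed connected Riemannian manifold $M$ is Cohen-Macaulay in each of the following cases:
\begin{itemize}
\item[(a)] $M$ is a homogeneous Riemannian manifold;
\item[(b)] the sections are locally symmetric and non-negatively curved.
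\end{itemize}
In particular, every hyperpolar action on a closed connected manifold is Cohen-Macaulay.
\end{theorem}

By \cite[Prop.~2.5]{GR}, such an action is therefore equivariantly formal as soon as one isotropy group has full rank. Item (a) includes all polar actions on compact symmetric spaces, irreducible or not. The theorem becomes false if homogeneity is replaced by non-negative curvature in (a), and also if either of the two conditions in (b) is dropped, see Rem.~\ref{sharp}.

The proof has two steps, the first of which applies to any polar action. Let $X$ be the universal cover of a section, so that $M/G=X/\Gamma$ for a discrete group $\Gamma$. The reflections in $\Gamma$ which have odd multiplicity determine a family of totally geodesic submanifolds $Y\subset X$, which we call {\it axes}. In Sect.~\ref{axes} we attach to each axis an explicit ideal $E_Y$ in the cohomology of the classifying space of its generic isotropy group, a compact quotient $\hat Y$ of $Y$, and a finite group $\Phi_Y$ acting on both. Let $r$ and $r+m$ be the smallest and the largest rank of an isotropy group of $M$, and let $\hat Y_j\subset\hat Y$ be the set where the rank is at least $r+j$.

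\begin{theorem}\label{crit}
Consider a polar action of a compact connected Lie group $G$ on a closed connected manifold $M$.

(a) There are graded submodules $H^*_G(M)=F^0\supset\dots\supset F^{m+1}=0$ with
$$F^k/F^{k+1}\simeq\bigoplus_Y\big(E_Y\otimes H^*(\hat Y)\big)^{\Phi_Y},$$
where $Y$ runs through the axes of codimension $k$ modulo $\Gamma$.

(b) The action is Cohen-Macaulay if and only if, for every axis $Y$, the following sequence of ordinary cohomology groups is exact:
$$0\to H^*(\hat Y)\to H^*(\hat Y_m)\to H^{*+1}(\hat Y_{m-1},\hat Y_m)\to\dots\to H^{*+m}(\hat Y_0,\hat Y_1)\to0.$$
\end{theorem}

This is proved in Sect.~\ref{polar}. It has predecessors in two special situations. In cohomogeneity one, the ring $H^*_G(M)$ was determined by J.~D.~Carlson, Goertsches, C.~He, and Mare \cite{CGHM}. For torus actions, criteria in terms of the orbit space are due to Bredon \cite{Br}, M.~Masuda and T.~Panov \cite{MP}, and M.~Franz \cite{Fr2}; item (b) can be regarded as a non-abelian relative of these. Filtering by isotropy rank and controlling the layers by Euler classes is an idea of J.~Duflot \cite{Du}, and the sheaf on $M/G$ with which we work is the one used by D.~Quillen \cite{Qu}.

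The second step, carried out in Sect.~\ref{homog}, is to verify the criterion. Under the hypotheses of Thm.~\ref{main}, it reduces to a statement about affine and finite Weyl groups in which $G$ and $M$ no longer appear. That statement can be read off from one convenient action for each Weyl group. In the affine case we use an isotropy action of a symmetric space, which is equivariantly formal by \cite{Go}. The appendix explains why this fact does not depend on any classification either.

\section{General considerations}\label{general}

\subsection{Sections}\label{sections}
Since we will pass to slice representations, in Sections \ref{general}--\ref{polar} the compact group $G$ may be disconnected, and $M$ is either closed and connected or an orthogonal representation. Fix a polar action. Let $\pi:M\to Q:=M/G$ be the projection and $\iota:X\to M$ the universal cover of a section. Let $\Gamma$ be the group of isometries $\gamma$ of $X$ such that $\iota\circ\gamma=g\circ\iota$ for some $g\in G$; we say that $g$ represents $\gamma$. For a point or subset $P$ of $X$, let $G_P$ be the pointwise stabilizer of $\iota(P)$ and set
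$$A_P:=\bR[\fg_P]^{G_P}=H^*(BG_P),\qquad R:=\bR[\fg]^G.$$
Then $H:=G_X$ is a principal isotropy group. We write
$$r:=\rank H,\qquad\rho(x):=\rank G_x-r,\qquad m:=\max\rho.$$

The following facts are contained in \cite[Prop.~1.3]{GZ}. The immersion $\iota$ is totally geodesic, $\Gamma$ acts properly discontinuously, and $X/\Gamma=Q$. The slice representation $V_x$ of $G_x$ is polar with section $T_xX$, and the role of $\Gamma$ is played there by the stabilizer $\Gamma_x$. By the slice theorem, $G_{\exp v}=(G_x)_v$ for short $v\in T_xX$.

Now let $V$ be a polar representation of a compact group $K$, with section $\fa$ and principal isotropy group $H$. The principal orbits of the identity component $K^0$ are isoparametric, which has the following consequences, see \cite[Ch.~5, 6]{PT}. The normalizer of $\fa$ in $K^0$ induces a finite reflection group on $\fa$. This group is crystallographic, i.e., the product of two reflections has order $1,2,3,4$, or $6$. Its mirrors are called {\it walls}. If $\fk_\alpha$ is the generic isotropy algebra on the wall $\alpha$, then
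\begin{equation}\label{walls}
\fk_v/\fh=\bigoplus_{\alpha\ni v}\fk_\alpha/\fh\qquad(v\in\fa).
\end{equation}
The {\it multiplicity} of $\alpha$ is $m_\alpha:=\dim\fk_\alpha/\fh$. At a generic $v\in\alpha$ the slice is $\alpha\oplus\bR^{m_\alpha+1}$, and $K_v^0$ is transitive on the unit sphere of the second summand. A wall, and its reflection, are called {\it odd} if $m_\alpha$ is odd. The ranks of a group acting transitively on a sphere and of its isotropy group differ by $1$ or $0$, according as the dimension is odd or even. Hence, for $v$ generic in any hyperplane of $\fa$,
\begin{equation}\label{jump}
\rank K_v=\begin{cases}r+1&\text{if the hyperplane is an odd wall,}\\ r&\text{otherwise.}\end{cases}
\end{equation}
Since $K^0$ is transitive on sections, $K=K^0N_K(\fa)$. Together with (\ref{walls}), this shows that a vector in $\fa$ fixed by $N_K(\fa)$ is fixed by $K$.

Returning to $M$, let $P_x$ be the component through $x$ of the fixed point set of $\Gamma_x$, and let $\cP$ be the family of all $P_x$. It is locally finite, and the last observation gives $G_{P_x}=G_x$. A point $y\in P\in\cP$ is {\it generic} if $P_y=P$.

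We will also use the basic theory of reflection groups \cite[Ch.~V, \S3]{Bou}. If a discrete group of Euclidean isometries is generated by a conjugation invariant set of reflections, then it contains no other reflections and its stabilizers are generated by reflections. It is simply transitive on chambers, and a closed chamber is a strict fundamental domain. Finally, it has a {\it special point}, whose stabilizer maps isomorphically onto the group of linear parts.

\subsection{The Atiyah-Bredon sequence}
Let $Z$ be a space with an upper semicontinuous function $\rho:Z\to\{0,\dots,m\}$ and set $Z_j:=\{\rho\ge j\}$. We denote by $\AB_m(Z)$ the complex
$$0\to H^*(Z)\to H^*(Z_m)\to H^{*+1}(Z_{m-1},Z_m)\to\dots\to H^{*+m}(Z_0,Z_1)\to0,$$
formed by the restriction map and the connecting maps of triples. With coefficients in a sheaf $\cF$ we write $\AB_m(Z;\cF)$. The {\it Atiyah-Bredon sequence} of an action is the complex $\AB_m$ of its Borel construction.

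\begin{theorem}[{\cite[Thm.~A.1]{GHM}}]\label{ab}
An action of a compact connected Lie group on a closed manifold is Cohen-Macaulay if and only if its Atiyah-Bredon sequence is exact.
\end{theorem}

Call a finitely generated graded $R$-module {\it $d$-pure} if it is zero or Cohen-Macaulay of dimension $d$. This property passes to direct summands and finite direct sums. If $T\subset G$ is a torus, then $\bR[\ft]$ is finite over $R$, and thus $(\dim T)$-pure.

\begin{lemma}\label{split}
Suppose that for $0\le k\le m$ we have long exact sequences of $R$-modules
$$\dots\to F^{k+1}\to F^k\to E^k\stackrel{\delta}{\to}F^{k+1}\to\cdots,$$
where $F^{m+1}=0$ and $E^k$ is $(r+k)$-pure. Then all the maps $\delta$ vanish.
\end{lemma}

\begin{proof}
A non-zero submodule of a $d$-pure module has dimension $d$, see \cite[Thm.~2.1.2]{BH}. By descending induction, $F^{k+1}$ is an iterated extension of $E^{k+1},\dots,E^m$. Its non-zero submodules thus have dimension greater than $r+k$, whereas $\dim\delta(E^k)\le r+k$.
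\end{proof}

\section{Ranks of isotropy groups}\label{ranks}

\subsection{The case of a representation}
Let $W$ be a finite reflection group on $\fa$. An {\it axis} of $W$ is a subspace $Y=\Fix(w)$, where $w\in W$ and $w^2=1$. Let $\rho(W)$ be the largest codimension of an axis, and let $W^Y$ be the subgroup generated by the reflections whose roots lie in $Y$. The next lemma is a standard property of involutions.

\begin{lemma}\label{cox}
For every axis $Y$ one has $\rho(W)=\codim Y+\rho(W^Y)$.
\end{lemma}

\begin{proof}
If $Y=\Fix(w)$ contains no root, then $Y^\perp$ lies in no mirror. It thus meets an open chamber, which $w$ maps to its negative. The elements of $W$ which map some chamber to its negative are all conjugate. So all axes without roots have the same codimension $c$.

For an arbitrary axis $Y=\Fix(w)$, pick $u\in W^Y$ with $u^2=1$ which realizes $\rho(W^Y)$. It commutes with $w$, and the axis $\Fix(uw)=Y\cap\Fix(u)$ has codimension $\codim Y+\rho(W^Y)$. This axis contains no root, as otherwise we could improve $u$ by multiplying it by the corresponding reflection. Hence $\codim Y+\rho(W^Y)=c$. The case $Y=\fa$ gives $c=\rho(W)$.
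\end{proof}

The induction in the following proof is modelled on the Cayley transforms of real semisimple Lie algebras, cf.~\cite{Su}.

\begin{proposition}\label{rank}
Let $V$ be a polar representation of a compact group $K$, with section $\fa$ and principal isotropy group of rank $r$. Let $W$ be the group generated by the odd reflections.

(a) If $T\subset K$ is a maximal torus, then
$$\rank K=r+\rho(W),\qquad\dim V^T=\dim\fa-\rho(W).$$

(b) For every axis $Y$ of $W$, the group $W^Y$ acts trivially on $\bR[\fk_Y]^{K_Y}$.
\end{proposition}

\begin{proof}
We start with two observations. First, the odd walls of the slice representation $V_v$ at $v\in\fa$ are the odd walls through $v$, so that their reflections generate the stabilizer $W_v$.

Second, let $Y\subset\fa$ be a subspace, $S$ a maximal torus of $K_Y$, and $Z$ the centralizer of $S$ in $K$. Assume that
\begin{equation}\label{cay}
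(V_y)^S=Y\quad\text{for some }y\in Y.
\end{equation}
Then $V^S=(\fk y)^S\oplus Y=\mathfrak zy\oplus Y$. Being the normal space to an orbit, $Y$ meets all $Z$-orbits in $V^S$, and it does so orthogonally because $Y\subset\fa$. Thus $V^S$ is a polar representation of $Z$ with section $Y$. Moreover, $\rank Z_v=\rank K_v$ for all $v\in Y$, since $S$ lies in a maximal torus of $K_v$.

(a) Suppose first that $W$ is trivial. By (\ref{jump}), a maximal torus $T$ of $H$ is maximal in each $K_\alpha$. Hence $(\fk/\fh)^T=0$ by (\ref{walls}). Thus $T$ is maximal in $K$, and $V\simeq\fa\oplus\fk/\fh$ gives $V^T=\fa$.

Otherwise we use induction on $n=\dim\fa$. Let $Y$ be an odd wall. The torus $S$ has dimension $r+1$, so it fixes no non-zero vector in the summand $\bR^{m_Y+1}$ of a generic slice. Thus (\ref{cay}) holds. Choose $T\supset S$ and let $W'$ be generated by the odd reflections of the $Z$-representation $V^S$. By induction,
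$$\rank K=r+1+\rho(W'),\qquad\dim V^T=n-1-\rho(W').$$
In view of Lemma \ref{cox}, it remains to show that $W'=W^Y$ as groups acting on $Y$. For $n=1$ both are trivial.

For $n=2$, the group $W'$ is non-trivial exactly if $\dim V^T$ is even. Modulo $2$, this dimension equals $\dim V=2+\sum m_\alpha$, and hence the number of odd walls. These are the mirrors of the dihedral group $W$. Their number is even exactly if one of them is perpendicular to $Y$, as required.

For $n>2$, let $Y'$ be a hyperplane in $Y$ and $v\in Y'$ generic. By (\ref{jump}), $Y'$ is an odd wall for $Z$ exactly if $\rank K_v=r+2$. The representation $V_v\ominus Y'$ of $K_v$ has a two-dimensional section, so $\rank K_v=r+\rho(W_v)$ by induction. By Lemma \ref{cox}, $\rho(W_v)=2$ exactly if some odd wall containing $Y'$ is perpendicular to $Y$. Thus $W'=W^Y$.

(b) Let $Y=\Fix(w)$ have codimension $k$. For generic $y\in Y$, the group $W_y$ contains $w$ and fixes $Y$, so $\rho(W_y)=k$. Item (a), applied to $V_y$, shows that $\rank K_Y=r+k$ and that (\ref{cay}) holds. Let $s\in W^Y$ be a reflection. In the same way, the generic rank on the axis $Y\cap\Fix(s)=\Fix(ws)$ is $r+k+1$. This hyperplane of $Y$ is therefore a wall for $Z$, and some $z\in Z$ acts on $Y$ as $s$ does. A representative of $s$ in $K$ differs from $z$ by an element of $K_Y$. Finally, $z$ normalizes $K_Y$ and centralizes its maximal torus $S$, so it acts trivially on the invariant polynomials.
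\end{proof}

\subsection{Axes of a polar action}\label{axes}
For $x\in X$, let $W_x\subset\Gamma_x$ be generated by the odd reflections of $V_x$. Odd walls can be recognized from the dimensions of nearby isotropy groups. Hence, for short $v\in T_xX$, the group $W_{\exp v}$ is the stabilizer of $v$ in $W_x$. It follows that for $w\in\Gamma$ the condition $w\in W_x$ is open and closed on $\Fix(w)$.

\begin{definition}
An {\it axis} is a component $Y$ of $\Fix(w)\subset X$, where $w^2=1$ and $w\in W_x$ for one, and thus for all, $x\in Y$.
\end{definition}

The axes through $x$ correspond to the axes of $W_x$ in $T_xX$. Every axis belongs to $\cP$, and $X$ is the only one of codimension zero. Prop.~\ref{rank} and Lemma \ref{cox} give
\begin{equation}\label{rho}
\rho(x)=\rho(W_x)=\codim Y+\rho\big(W_x^{T_xY}\big)\qquad(x\in Y).
\end{equation}
In particular, $\rho=\codim Y$ at the generic points of $Y$.

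Let $\Gamma_Y$ consist of the elements of $\Gamma$ which map $Y$ to itself. It acts $R$-linearly on $A_Y$, through representatives in the normalizer of $G_Y$. The identity component of this compact normalizer acts trivially on $A_Y$. Thus the kernel $\Gamma'_Y$ of the action has finite index, and we set
$$\Phi_Y:=\Gamma_Y/\Gamma'_Y,\qquad\hat Y:=Y/\Gamma'_Y.$$
Since the family of axes is locally finite, the natural map $q_Y:\hat Y\to Q$ is proper with finite fibres. Finally, pick $y\in Y$ and define
$$E_Y:=\{f\in A_Y\mid f\text{ vanishes on }(\fg_Y)_v\text{ for all }v\in T_yX\setminus T_yY\}.$$
Parallel transport along $Y$ commutes with $G_Y$ and preserves $TX$ and $TY$. Hence $E_Y$ does not depend on $y$, and it is $\Phi_Y$-invariant.

\begin{lemma}\label{pure}
Let $Y$ be an axis of codimension $k$ and $B$ a finite-dimensional real representation of $\Phi_Y$. Then $(E_Y\otimes B)^{\Phi_Y}$ is $(r+k)$-pure, and it vanishes only if $B=0$.
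\end{lemma}

\begin{proof}
Let $y\in Y$ be generic and $T\subset G_Y$ a maximal torus. By Prop.~\ref{rank}, $\dim T=r+k$ and all weights of $V_y\ominus T_yY$ are non-zero. The polynomials on $\ft$ which vanish on the kernels of these weights form a non-zero principal ideal $I$. The group $G_Y$ moves any element of $\fg_Y$ into $\ft$, and any element of $V_y$ into $T_yX$. Restriction to $\ft$ therefore identifies $E_Y$ with the invariants of $N_{G_Y}(T)/T$ in $I$. So $E_Y$ is non-zero and $(r+k)$-pure, and the first claim follows by averaging over $\Phi_Y$.

The group $\Phi_Y$ acts faithfully on the domain $A_Y$, and the non-zero ideal $E_Y$ spans the fraction field of $A_Y$ over the field of invariants. By the normal basis theorem, $E_Y$ contains every irreducible representation of $\Phi_Y$. This gives the second claim.
\end{proof}

\section{Arbitrary polar actions}\label{polar}

This section contains the proof of Thm.~\ref{crit}.

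\subsection{Restriction to the section}
For $U\subset Q$ open, let $\tilde U$ be its preimage in $X$. Let $\cD(U)$ be the space of $\Gamma$-invariant families
$$(\omega_P)_{P\in\cP},\qquad\omega_P\in A_P\otimes\Omega^*(P\cap\tilde U),$$
such that, whenever $P'\subset P$, the elements $\omega_P$ and $\omega_{P'}$ have the same image in $A_P\otimes\Omega^*(P'\cap\tilde U)$. With the exterior derivative, $\cD$ is a complex of sheaves of graded $R$-modules. Let $\cA\subset\cD$ be the subsheaf of families of locally constant functions.

\begin{proposition}\label{sheaf}
The stalk of $\cA$ at the image of $x\in X$ is $A_x$. Restriction of equivariant forms induces natural isomorphisms of graded $R$-modules
$$H^*_G(\pi^{-1}U)\simeq H^*(U;\cA).$$
For closed $M$, the Atiyah-Bredon sequence is isomorphic to $\AB_m(Q;\cA)$.
\end{proposition}

\begin{proof}
Let $O$ be a small ball around $x$. The members of $\cP$ which meet $O$ contain $P_x$, and in normal coordinates they are linear subspaces. The radial homotopy operator of the Poincar\'e lemma commutes with $\Gamma_x$ and with restriction to these subspaces. So the cohomology of $\cD$ over the image of $O$ consists of the compatible families of constants. Such a family is determined by its member on $P_x$. This member is an arbitrary element of $A_x$, because $\Gamma_x$ is represented in $G_x$. Thus $\cD$ is a resolution of $\cA$, and the stalks are as stated.

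Let $\omega$ be an element of the Cartan complex of $\pi^{-1}U$, that is, an equivariant polynomial map $\fg\to\Omega^*(\pi^{-1}U)$. Set
$$\omega_P(\xi):=\iota^*\omega(\xi)|_{P\cap\tilde U}\qquad(\xi\in\fg_P).$$
As $G_P$ fixes $\iota(P)$, this polynomial is $G_P$-invariant, and we obtain an element of $\cD(U)$. The vector field generated by $\xi\in\fg_P$ vanishes along $\iota(P)$. Hence the contraction term of the Cartan differential restricts to zero, and $\omega\mapsto(\omega_P)$ is an $R$-linear chain map.

It is a quasi-isomorphism on stalks, since evaluation at $\iota(x)$ identifies the equivariant cohomology of a tube around $G\iota(x)$ with $A_x$. Both complexes consist of fine sheaves, by means of invariant partitions of unity. So we have a quasi-isomorphism over every $U$. Being natural on the chain level, it also identifies the long exact sequences of triples of open sets. The last claim follows by taking direct limits over neighbourhoods of the sets $Q_j$.
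\end{proof}

\subsection{The filtration by supports}
Let $\cF^k\subset\cA$ be the subsheaf of sections supported in $Q_k$. Thus $\cF^0=\cA$ and $\cF^{m+1}=0$. For an axis $Y$, let $\cE_Y(U)$ be the module of locally constant $\Gamma_Y$-equivariant maps $Y\cap\tilde U\to E_Y$. The sheaf $\cE_Y$ is the $\Phi_Y$-invariant part of the direct image under $q_Y$ of a constant sheaf. Therefore
\begin{equation}\label{coh}
H^*(Z,Z';\cE_Y)=\big(E_Y\otimes H^*(q_Y^{-1}Z,q_Y^{-1}Z')\big)^{\Phi_Y}
\end{equation}
for open or closed pairs $(Z,Z')$ in $Q$, compatibly with connecting maps. In all cases below the cohomology on the right is finite-dimensional, so that Lemma \ref{pure} applies. Let $\cE^k$ be the sum of the $\cE_Y$ over the axes of codimension $k$ modulo $\Gamma$.

\begin{proposition}\label{graded}
The map $f\mapsto(f_Y)$ induces exact sequences
$$0\to\cF^{k+1}\to\cF^k\to\cE^k\to0.$$
\end{proposition}

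\begin{proof}
Let $f$ be a section of $\cF^k$ and $Y$ an axis of codimension $k$. Near a generic point of $Y$, we have $\rho<k$ outside $Y$, by (\ref{rho}). Hence $f_Y$ takes values in $E_Y$ at generic points, and thus everywhere. If $f$ is a section of $\cF^{k+1}$, then $f_Y=0$, again by looking at generic points. Conversely, assume that all these $f_Y$ vanish. A point $x$ with $\rho(x)=k$ lies on an axis $Y$ of codimension $k$. The groups $G_Y\subset G_x$ have equal rank, so $A_x\to A_Y$ is injective and the germ of $f$ at $x$ is zero. Thus the kernel is $\cF^{k+1}$.

Surjectivity is a statement about stalks. The stalks depend only on the slice representation, and do not change if a trivial summand is removed from it. We may thus consider the origin of a polar representation $V$ of a compact group $K$ and argue by induction on $n=\dim\fa$. Here $m=\rho(0)$. If $\{0\}$ is an axis, then the elements of $E_{\{0\}}\subset A_0$ are supported at the origin, which settles the case $k=n$. So let $k<n$ and $k\le m$, and let $\varepsilon$ be a germ of $\cE^k$ at the origin. It extends to a global section which is constant on each axis.

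The slice at $v\ne0$ has the trivial summand $\bR v$. By induction, all our sequences are therefore exact on $Q^\circ:=Q\setminus\{0\}$. By (\ref{coh}) and Lemmas \ref{pure} and \ref{split}, their connecting maps in the cohomology of $Q^\circ$ vanish. So $\varepsilon|_{Q^\circ}$ lifts to some $f\in\cF^k(Q^\circ)$. It suffices to choose $f$ so that it extends to a section of $\cA$ on $Q$. Indeed, the extension lies in $\cF^k$ because $k\le m$, and it maps to $\varepsilon$ because the axes of codimension $k$ contain non-zero points.

Pick an axis $Y$ of codimension $m$ and a maximal torus $T$ of $K_Y$. By Prop.~\ref{rank}, $T$ is maximal in $K$ and $V^T=Y$. Using Prop.~\ref{sheaf}, regard $f$ as a class in $H^*_K(V\setminus0)$. Its restriction to $H^*_T(Y\setminus0)$ is the locally constant function $f_Y|_\ft$. It extends to $V$ exactly if its coboundary $\delta f\in H^*_K(V,V\setminus0)$ vanishes. Consider the restriction maps
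\begin{equation}\label{thom}
H^*_K(V,V\setminus0)\to H^*_T(V,V\setminus0)\to H^*_T(Y,Y\setminus0).
\end{equation}
The first is injective. Under the Thom isomorphisms, the second is multiplication on $\bR[\ft]$ by the product $e$ of the weights of $V\ominus Y$, so it is injective too. Consequently, $f$ extends provided that $f_Y$ is constant on $Y\setminus0$. This is automatic if $\dim Y\ne1$. It also holds if $k=m$, since then $f_Y=\varepsilon_Y$.

There remains the case $\dim Y=1$, $k<m$. Let $f_+,f_-\in A_Y$ be the values of $f_Y$ on the two rays. Up to sign, the image of $\delta f$ under (\ref{thom}) is $(f_+-f_-)|_\ft$. This polynomial is therefore divisible by $e$. The description of $E_Y$ in the proof of Lemma \ref{pure} now shows that $f_+-f_-\in E_Y$. Thus the $\Gamma_Y$-equivariant function $f_Y-\frac12(f_++f_-)$ is a section of $\cE_Y\subset\cE^m$ over $Q^\circ$. There $\cE^m\simeq\cF^m\subset\cF^{k+1}$, so we can subtract the corresponding section from $f$ without changing its image in $\cE^k$. After this correction $f_Y$ is constant, and $f$ extends.
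\end{proof}

\begin{proof}[Proof of Thm.~\ref{crit}]
Let $(Z,Z')$ be $(Q,\emptyset)$ or one of the pairs $(Q_j,Q_{j+1})$. By (\ref{coh}) and Lemma \ref{pure}, $H^*(Z,Z';\cE^k)$ is $(r+k)$-pure. Prop.~\ref{graded} and Lemma \ref{split} thus give exact sequences
$$0\to H^*(Z,Z';\cF^{k+1})\to H^*(Z,Z';\cF^k)\to H^*(Z,Z';\cE^k)\to0.$$
For the pair $(Q,\emptyset)$ this is item (a), by Prop.~\ref{sheaf}. Taking all the pairs together, we get exact sequences of complexes
$$0\to\AB_m(Q;\cF^{k+1})\to\AB_m(Q;\cF^k)\to\AB_m(Q;\cE^k)\to0.$$
Let $B_Y$ be the total cohomology of the complex $\AB_m(\hat Y)$. By (\ref{coh}), the cohomology of $\AB_m(Q;\cE^k)$ is $\bigoplus_Y(E_Y\otimes B_Y)^{\Phi_Y}$, which is again $(r+k)$-pure. A second application of Lemma \ref{split} shows that the cohomology of $\AB_m(Q;\cA)$ is an iterated extension of these modules. By Lemma \ref{pure}, it vanishes if and only if all $B_Y$ do. Item (b) now follows from Prop.~\ref{sheaf} and Thm.~\ref{ab}.
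\end{proof}

\begin{ex}
Let ${\rm SO}(3)$ act on ${\rm SU}(3)/{\rm SO}(3)$. Here $\Gamma$ is the affine Weyl group of type $\tilde A_2$ and all walls are odd. The axis $X=\bR^2$ contributes $\bR$. The other axes are the mirrors, which form a single $\Gamma$-orbit. For them $G_Y={\rm O}(2)$, $E_Y=p_1\bR[p_1]$, the group $\Phi_Y$ is trivial, and $\hat Y$ is a circle. Thm.~\ref{crit} (a) gives the Poincar\'e series
$$1+\frac{t^4(1+t)}{1-t^4}=\frac{1+t^5}{1-t^4},$$
as expected of an equivariantly formal action on a rational $5$-sphere.
\end{ex}

\section{Hyperpolar actions and homogeneous spaces}\label{homog}

\subsection{Euclidean and spherical chambers}
We first treat the building blocks of the spaces $\hat Y$.

\begin{lemma}\label{model}
Let $W$ be an irreducible affine Weyl group acting on a Euclidean space, or a finite reflection group acting on $S^n$, $n\ge1$, which is crystallographic if $n\ge2$. Filter a closed chamber $D$ by the function $x\mapsto\rho(W_x)$, whose maximum we call $\mu$. Then $\AB_\mu(D)$ is exact.
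\end{lemma}

\begin{proof}
If $W$ is trivial, then $\mu=0$ and there is nothing to prove. If $W$ acts non-trivially on $S^1$, then $D$ is an interval, $\mu=1$, and $D_1=\partial D$, so the claim is clear.

In the other cases $W$ is the affine or finite Weyl group of a reduced root system. Let $U/K$, with $K$ connected, be the simply connected compact symmetric space dual to the corresponding split real Lie algebra, and let $\mathfrak p$ be its isotropy representation. In the affine case let $M':=U/K$. In the finite case let $M'$ be the unit sphere in $\mathfrak p\oplus(\bR^{n+1})^W$. The $K$-action on $M'$ is polar with $\Gamma=W$, and all multiplicities are $1$, see \cite[Ch.~VII]{He}. By (\ref{rho}), its rank filtration induces the given filtration of $M'/K=D$.

This action is Cohen-Macaulay. For $U/K$ it is even equivariantly formal, see \cite{Go} or the appendix, and all actions of compact connected groups on spheres are Cohen-Macaulay by \cite[Lemma 3.2]{GHM}. So its Atiyah-Bredon sequence is exact. The inclusion of the chamber into $M'$ gives a right inverse of the projection $EK\times_KM'\to D$, and both maps respect the filtrations. Hence $\AB_\mu(D)$ is a direct summand of an exact complex.
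\end{proof}

By a {\it reflection} of a Riemannian manifold we mean an isometry whose differential at some fixed point is the reflection in a hyperplane.

\begin{proposition}\label{round}
Consider a polar action of a compact connected Lie group on a closed connected manifold. Assume that each non-Euclidean de Rham factor of $X$ which admits a reflection is a round sphere. Then the action is Cohen-Macaulay.
\end{proposition}

\begin{proof}
Write $X=X_0\times X_1\times\dots\times X_l\times N$, where $X_0$ is Euclidean, $X_1,\dots,X_l$ are round spheres of dimension at least $2$, and $N$ is the product of the remaining factors. Isometries respect this decomposition, up to permuting the spheres. A reflection acts non-trivially on just one factor, which is one of the $X_i$.

Let $W\subset\Gamma$ be generated by all $W_x$. Then $W=W_0\times\dots\times W_l$, where $W_i$ is a discrete reflection group on $X_i$. The odd reflections form a conjugation invariant generating set, and their fixed point sets are connected. Hence $W_x$ is the full stabilizer of $x$ in $W$. For $i\ge1$, any two mirrors in $X_i$ intersect, so the finite group $W_i$ is crystallographic.

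We verify the condition of Thm.~\ref{crit} (b) for an axis
$$Y=Y_0\times\dots\times Y_l\times N.$$
Here $Y_0$ is an affine subspace, and for $i\ge1$ the factor $Y_i$ is a point or a great sphere of positive dimension. Let $W_i^Y$ be generated by the reflections in $W_i$ whose mirrors cut $Y_i$ orthogonally in a hypersurface. It acts faithfully on $Y_i$ as a reflection group. The product $W^Y$ of these groups is normal in $\Gamma_Y$, and it lies in $\Gamma'_Y$ by Prop.~\ref{rank} (b). Eq.~(\ref{rho}) becomes
\begin{equation}\label{sum}
\rho(y)=\sum_{i=0}^l\rho_i(y_i),\qquad\rho_i(y_i):=\codim Y_i+\rho\big((W_i^Y)_{y_i}\big).
\end{equation}

{\it Step 1. The maximum of $\rho$ on $Y$ is $m$.} Since $X$ is itself an axis, it is enough to show that $\max\rho_i$ does not depend on $Y$.

Let $\bar W$ be the group of linear parts of $W_0$ and $\bar Y$ the direction of $Y_0$, which is an axis of $\bar W$. As $W_0$ has a special point, each reflection in $\bar W$ comes from a reflection in $W_0$. If its root lies in $\bar Y$, the mirror of the latter cuts $Y_0$ orthogonally. So the group of linear parts of $W_0^Y$ is $\bar W^{\bar Y}$. The function $\rho_0$ is largest at a special point of $W_0^Y$, and by Lemma \ref{cox} its value there is $\rho(\bar W)$.

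For $i\ge1$, the maximum of $\rho((W_i^Y)_{y_i})$ is $\min\{\dim Y_i,\rho(W_i^Y)\}$. This is trivial if $Y_i$ is a point. Otherwise, an element realizing $\rho(W_i^Y)$ either has a fixed point on $Y_i$ or is the antipodal map. In the second case, its product with a reflection has an isolated fixed point. Lemma \ref{cox} now gives $\max\rho_i=\min\{\dim X_i,\rho(W_i)\}$.

{\it Step 2. The chambers of $W^Y$.} Split $Y_0=\bR^c\times Y_0'$, so that $W_0^Y$ acts trivially on $\bR^c$ and as a product of irreducible reflection groups on $Y_0'$. None of these groups is finite. Otherwise the common fixed point set of the finite ones would be a proper $\Gamma_Y$-invariant affine subspace of $Y_0$, although $Y/\Gamma_Y$ is compact. They are thus affine Weyl groups, see \cite[Ch.~VI, \S2.5]{Bou}. A closed chamber of $W^Y$ in $Y$ is therefore of the form
$$C=B\times D,\qquad B:=\bR^c\times N,$$
where $D$ is a product of chambers as in Lemma \ref{model}. By (\ref{sum}), $\rho|_C$ is a function on $D$.

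We claim that $\AB_m(D)$ is exact. For any filtered finite cell complex $Z$, the complex $\AB_\mu(Z)$ with $H^*(Z)$ removed is the $E_1$-term of the spectral sequence of the filtration. Exactness means that $H^*(Z)\to E_1$ is a quasi-isomorphism. For a product, filtered by the sum of the given functions, this map is the tensor product of the maps for the factors. So the claim follows from Lemma \ref{model}, eq.~(\ref{sum}), and Step 1.

{\it Step 3. Passing to $\hat Y$.} Let $\Lambda$ be the stabilizer of $C$ in $\Gamma'_Y$. Then $\Gamma'_Y=W^Y\rtimes\Lambda$ and $\hat Y=C/\Lambda$. The group $\Lambda$ acts diagonally on $B\times D$. Since $D$ is compact, its action on $B$ is properly discontinuous and cocompact. It permutes the spherical factors and the finitely many walls of $C$. An element which preserves each of these acts trivially on $Y_0'$, and on a sphere $Y_i$ it acts through ${\rm O}(F_i)$, where $F_i$ is the fixed subspace of $W_i^Y$ in the linear span of $Y_i$. Thus a normal subgroup $\Lambda'\subset\Lambda$ of finite index acts on $D$ through the compact connected group $L:=\prod_i{\rm SO}(F_i)$, which preserves $\rho$.

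Regard $D$ as an orbifold. For an $L$-invariant open set $U\subset D$, consider the product of differential forms
$$\Omega^*(B)^{\Lambda'}\otimes\Omega^*(U)^L\to\Omega^*(B\times U)^{\Lambda'}.$$
As $L$ is compact and connected, it acts trivially on $H^*(U)$, and $\Omega^*(U)^L$ computes this cohomology. The analogous map over a small ball in the orbifold $B/\Lambda'$ is therefore a quasi-isomorphism. By the Mayer-Vietoris argument, so is the map itself. It is natural in $U$. Applying it to the metric neighbourhoods of the $D_j$ and passing to the limit, we obtain
$$\AB_m(C/\Lambda')\simeq H^*(B/\Lambda')\otimes\AB_m(D).$$
This complex is exact by Step 2. So is its subcomplex of invariants under the finite group $\Lambda/\Lambda'$, which is $\AB_m(\hat Y)$.
\end{proof}

\subsection{Sections in homogeneous spaces}
An irreducible symmetric space which contains a totally geodesic hypersurface has constant curvature, see \cite{CN}. This fact has been used before to split the sections of polar actions on symmetric spaces, see e.g.~\cite{Ly}. We need the following extension. It is close to Y.~Nikolayevsky's description of the homogeneous spaces with a totally geodesic hypersurface \cite{Ni}, but the presence of a reflection allows for a short direct proof.

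\begin{lemma}\label{killing}
Let $N$ be a complete, simply connected, irreducible Riemannian manifold of dimension at least $2$ whose Killing fields of bounded length span every tangent space. If $N$ admits a reflection, then it is a round sphere.
\end{lemma}

\begin{proof}
The isometry group $I$ preserves the space $\fb$ of bounded Killing fields, as well as the supremum norm on it. So $\fb$ is a Lie algebra and carries an $I$-invariant inner product $\langle\,,\rangle$. The corresponding connected group is transitive on $N$. Fix $x\in N$ and decompose $\fb=\fb_x\oplus\fm$ orthogonally. Then $\fm\simeq T_xN$ as $I_x$-modules, and the Riemannian metric gives a second invariant inner product $g$ on $\fm$. Let $\fm_1\ne0$ be spanned by the $(-1)$-eigenvectors in $\fm$ of the reflections in $I_x$. The common fixed space $\fm_2\subset\fm$ of these reflections is the orthogonal complement of $\fm_1$ for both inner products.

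The alternating form $\langle[a,b],c\rangle$ on $\fm$ is $I_x$-invariant. An alternating form which is invariant under a reflection vanishes as soon as one argument is the $(-1)$-eigenvector. Hence $[\fm_1,\fm]_\fm=0$ and $[\fm,\fm]_\fm\subset\fm_2$. It follows that $g([a,b]_\fm,c)=0$ whenever one of $a,b,c$ lies in $\fm_1$.

The difference between the Levi-Civita connection and the canonical connection of the reductive decomposition is a linear combination of this trilinear form and its permutations, see \cite[Ch.~X, Thm.~3.3]{KN}. So the invariant distribution defined by $\fm_1$ is parallel. By irreducibility $\fm_1=\fm$. Then the two connections agree, the curvature is parallel, and $N$ is symmetric. The reflection fixes a totally geodesic hypersurface, so $N$ has constant curvature. As hyperbolic space has no non-zero bounded Killing fields, $N$ is a sphere.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
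Let $N$ be a non-Euclidean de Rham factor of $X$ which admits a reflection. By Prop.~\ref{round}, we only need to see that $N$ is a round sphere. In case (b), $N$ is an irreducible symmetric space of compact type with a totally geodesic hypersurface, so this follows from \cite{CN}. In case (a), $N$ has a totally geodesic isometric immersion into $M$. The tangential components of the Killing fields of $M$ are then Killing fields of $N$. They are bounded because $M$ is compact, and they span all tangent spaces because $M$ is homogeneous. Thus Lemma \ref{killing} applies.
\end{proof}

\begin{remark}\label{sharp}
Let $Q$ be a compact connected Riemannian manifold with non-empty boundary whose double is a smooth Riemannian manifold. Let $S^1$ act by rotations on
$$M=(Q\times S^1)\cup(\partial Q\times D^2).$$
View $M$ as $Q\times S^1$ with the circles over $\partial Q$ collapsed. For a warped product metric $g_Q+f^2d\theta^2$ which closes up smoothly there, the action is polar, and the double of $Q$ is a section. Here $m=1$, and Thm.~\ref{crit} (b) says that the action is Cohen-Macaulay if and only if $H^*(Q)\to H^*(\partial Q)$ is injective. This fails in the following two cases.

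(a) Let $Q$ be a hyperbolic surface of genus one with one geodesic boundary circle. The sections are locally symmetric, but negatively curved.

(b) Let $Q$ be the complement of a ball in $\mathbb CP^2$, with J.~Cheeger's metric of non-negative curvature, which is a product near the boundary \cite{Ch}. Use product metrics on the two pieces of $M$, where $D^2$ is a non-negatively curved rotationally symmetric disc with a cylindrical collar. Then $M$ is simply connected, and both $M$ and the sections are non-negatively curved.
\end{remark}

\appendix
\section{Isotropy actions of symmetric spaces}

Lemma \ref{model} uses the following theorem of Goertsches \cite{Go}. To make it clear that no case distinction is hidden in the proof of Thm.~\ref{main}, we derive it from classical results. No novelty is claimed here.

\begin{theorem}
Let $(U,K)$ be a symmetric pair of compact connected Lie groups, with involution $\sigma$. Then the $K$-action on $U/K$ is equivariantly formal.
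\end{theorem}

\begin{proof}
Let $p:U\to U/K$ be the projection. By the theorems of H.~Samelson and H.~Cartan, see \cite[Ch.~X, XI]{GHV}, the image of $p^*$ is generated by a space $S$ of primitive classes of odd degree. For a symmetric pair, moreover, the kernel of $p^*$ is the ideal generated by the characteristic classes of $p$ of positive degree.

The map induced by $\sigma$ on $U/K$ acts on invariant $j$-forms by $(-1)^j$. So $\sigma^*z=-z$ for $z\in S$. For the map $c:U/K\to U$, $c(uK)=u\sigma(u)^{-1}$, it follows that
$$p^*c^*z=z-\sigma^*z=2z.$$
By induction on the degree, $H^*(U/K)$ is thus generated by $c^*S$ and the characteristic classes.

The characteristic classes lie in the image of $H^*_U(U/K)=H^*(BK)$, and hence in that of $H^*_K(U/K)$. The map $c$ is $K$-equivariant for the conjugation action on $U$. Conjugation by $U$ is equivariantly formal, since a maximal torus is its own fixed point set and has the same total Betti number as $U$. So the classes in $c^*S$ extend equivariantly as well. Therefore $H^*_K(U/K)\to H^*(U/K)$ is surjective, which is equivalent to equivariant formality.
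\end{proof}

\end{document}
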